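\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}

\title{\bf The Optimal Competitive Ratio for\\ Generalized Second-Price Ad Auctions with Hard Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When bids are small compared to budgets and advertisers pay what they bid, the optimal competitive ratio for allocating ads online is $e/(e-1)$. Search engines, however, sell several slots per keyword through the Generalized Second Price (GSP) auction, where removing a bidder who is out of money also lowers the price paid by another bidder. For this problem Goel, Mahdian, Nazerzadeh and Saberi gave a 3-competitive algorithm in 2008, and to our knowledge the optimal ratio has been unknown since.

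We show that it is exactly $z/(z-1)\approx 2.188$, where $z>1$ solves $z=2-e^{-z}$. A deterministic polynomial-time algorithm attains this ratio for any number of slots and any click-through rates, and it never enters a bidder who cannot cover its bid. No randomized algorithm does better as the number of slots grows. The optimal ratio is the same if the search engine may also lower bids. In that setting our guarantee holds against the optimum of the Second-Price Ad Auctions problem of Azar, Birnbaum, Karlin and Nguyen, which is NP-hard to approximate within any constant when bids can be lowered only by depleting budgets.
\end{abstract}

\section{Introduction}

A search engine must decide, as each search arrives, which advertisers to show, and it may not charge any of them more than a daily budget. The central result about this problem is due to Mehta, Saberi, Vazirani and Vazirani~\cite{MSVV}: if bids are small compared to budgets, the best possible competitive ratio for revenue is $e/(e-1)$. That result is for first-price payments. The standard mechanism for sponsored search is instead the Generalized Second Price auction~\cite{EOS,Var}, in which the participants fill the slots in order of their bids and each pays, per click, the bid of the next one. Under GSP the search engine manages budgets by \emph{throttling}, that is, by choosing who takes part in each auction.

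This changes the problem, because every participant both pays a price and sets one. Suppose that there are many equally good slots, that two bidders bid $100$, and that a hundred more bid $1$. If all take part, the first pays $100$, the second pays $1$, and the rest pay about $100$ in total. Now suppose that the second bidder can no longer be charged. If we remove it, the first bidder pays only $1$. If we keep it as the last participant, where it pays nothing, we lose all the small bidders. Half of the revenue of this auction depends on one unit of one bidder's budget.

Two papers from 2008 asked how much of the first-price theory survives. Goel, Mahdian, Nazerzadeh and Saberi~\cite{GMNS} showed that $e/(e-1)$ is still achievable if bidders without money may stay in the auction and receive free clicks (the \emph{non-strict} model). If such bidders must be removed (the \emph{strict} model), they obtained a ratio of $3$. Azar, Birnbaum, Karlin and Nguyen~\cite{ABKN} objected that a bidder should not set prices with money it does not have, and they truncated each bid to the bidder's remaining budget. They proved that the optimum of this model is NP-hard to approximate within a factor linear in the number of keywords, even for small bids.

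In this paper we determine the optimal competitive ratio in the strict model, by an algorithm that also meets the objection of Azar et al.

\subsection{Our Results}

Let $z=1.8414\ldots$ be the root in $(1,2)$ of $z=2-e^{-z}$, and put
\[
\gamma=1-\frac1z=0.4569\ldots,\qquad \rho=\frac1\gamma=2.188\ldots\enspace .
\]
Our main result is that \emph{the optimal competitive ratio for GSP with hard budgets and small bids is $\rho$}, in the worst case over the number of slots and their click-through rates.

We first show that no randomized algorithm has a ratio below $\rho$ (Section~\ref{sec:lower}). So the ratio $e/(e-1)$ of the non-strict model is unattainable without free clicks. Even the ratio $2$, which the greedy algorithm achieves under first-price payments, is unattainable. The bound holds for algorithms that may lower bids arbitrarily, and against an offline solution that lowers no bid and enters only bidders who can cover their bids.

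We then give a deterministic algorithm, RecordBalance, with ratio $(1+3\sqrt\eps)\rho$ when every bid is at most an $\eps$ fraction of its bidder's budget (Section~\ref{sec:alg}). It uses only throttling and runs in polynomial time. Every bidder it enters can cover its bid, so it is legal in all three models above. Its guarantee holds even against the non-strict optimum.

Finally, we allow the search engine to lower bids, which we call \emph{pacing} (Section~\ref{sec:pacing}). The optimal ratio is again $\rho$, now against an optimum that may also pace. This benchmark dominates the optimum of Azar et al. Their hardness result therefore disappears once the search engine can lower a bid directly, rather than by steering a budget to an exact value.

The algorithm rests on a decomposition. Give each bidder a weight that decreases as it spends, as in~\cite{MSVV}, and read the weights in order of decreasing bids. Call a bidder a \emph{record} if its weight exceeds all earlier ones. We prove that if the weight of each record is cut down to that of the previous record, then exhausted bidders can be removed from any auction at no loss. What has been cut is recovered by two-bidder auctions, one for each record. The probabilities needed for these auctions telescope to the largest weight, however many records there are. Balancing the two kinds of auction gives the equation for $z$.

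\subsection{Related Work}

The first-price problem descends from online bipartite matching~\cite{KVV}; see~\cite{Mehta} for a survey. Our weights are a rescaling of the trade-off function of~\cite{MSVV}, and our accounting follows the primal-dual method of Buchbinder, Jain and Naor~\cite{BJN}. The small-bids assumption matters even under first-price payments: Panigrahi and Zhang~\cite{PZ} recently showed that $e/(e-1)$ is impossible without it.

The closest work is that of Goel et al.~\cite{GMNS}, which builds on the offline linear program of Abrams, Mendelevitch and Tomlin~\cite{AMT}. We use their two models as formulated in~\cite{ABKN}. Goel et al.\ already compared auctions with and without exhausted bidders, showing that the non-strict optimum is essentially at most twice the strict one. Our Lemma~\ref{lem:repair} can be seen as a weighted refinement of that comparison which identifies the bidders responsible for the loss. Choosing a set of participants of maximum weighted revenue is a known subproblem~\cite{KT}. Devanur et al.~\cite{DHKMY} obtain $e/(e-1)$ for general page configurations under free disposal, which plays the role of free clicks.

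Azar et al.~\cite{ABKN} also introduced Second-Price Matching, the case of one slot with unit bids and budgets, which was studied further in~\cite{FS,PSVW}. Bids there are as large as budgets, and we do not improve the bounds for that problem. Our identity $\gamma=(1-e^{-z})/z$ has the form of their bound for Ranking on a graph with replicated keywords, here with $1/z$ copies of each keyword.

Our lower bound combines the triangular instance of~\cite{KVV} with the argument, familiar from one-way trading~\cite{EFKT}, that a budget cannot be saved for every one of many scales.

\section{Model and Notation}\label{sec:model}

There are $n$ bidders, and bidder $i$ has a known budget $B_i>0$. There are $k$ slots with click-through rates $1\ge\theta_1\ge\dots\ge\theta_k\ge0$, and we set $\theta_j=0$ for $j>k$. Keywords $t=1,\dots,m$ arrive one at a time, and keyword $t$ reveals a bid $b_{t,i}\ge0$ from each bidder. The bids are \emph{$\eps$-small} if $b_{t,i}\le\eps B_i$ for all $t$ and $i$. On each keyword the bidders are \emph{ranked} by decreasing bid, with ties broken in a fixed order. We write $i\prec j$, and say that $i$ is above $j$, if $i$ is ranked before $j$.

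A \emph{slate} $S$ for keyword $t$ is a possibly empty sequence $(i_1,\dots,i_r)$ of distinct bidders, with \emph{entered bids} $\beta_1\ge\dots\ge\beta_r\ge0$ such that $\beta_j\le b_{t,i_j}$. The member in position $j<r$ is charged
\[
c_{i_j}(S)=\theta_j\beta_{j+1}\enspace ,
\]
and all other bidders, including the last member, are charged $0$. (There is no reserve price.) A slate is \emph{throttled} if its members appear in rank order and enter their true bids. A general slate is called \emph{paced}.

A \emph{run} chooses a slate $S_t$ for each keyword. Its revenue is
\[
\sum_i\min\Bigl(B_i,\ \sum_t c_i(S_t)\Bigr)\enspace .
\]
An online algorithm chooses $S_t$ before it sees keyword $t+1$. Let $\OPT_{thr}$ and $\OPT_{pace}$ be the largest revenues of runs with throttled and with paced slates, respectively, with no further restriction.

We use two conditions on runs. A run is \emph{solvent} if each member of each slate has, at that moment, a remaining budget that is positive and at least its true bid. A run is \emph{admissible} if the total charge to each bidder $i$ is at most $B_i+\max_t b_{t,i}$. Solvent throttled runs are legal in the strict, non-strict and truncated models. Every run of the strict or the truncated model is admissible (see Appendix~\ref{app:models}). We prove the upper bound with solvent runs and the lower bound for all admissible runs, so both apply to the strict model.

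\section{A Lower Bound for Randomized Algorithms}\label{sec:lower}

In this section we turn the example from the introduction into a lower bound. Two high bidders $a$ and $f$ sit above a triangular instance of low bidders. To earn from both $a$ and the low bidders, an algorithm has to spend the budget of $f$. We repeat the instance at growing scales, and stop at a scale on which the algorithm spends little of that budget.

\begin{theorem}\label{thm:lower}
For every $\eta>0$ there are $k$ and $\theta_1,\dots,\theta_k$ with the following property. For every $\eps>0$ and every randomized online algorithm whose runs are admissible, there is an instance with $\eps$-small bids on which the expected revenue of the algorithm is at most $\gamma+\eta$ times the revenue of a solvent throttled run.
\end{theorem}

\begin{proof}
Fix a large integer $N$. Let $\lambda=e^{-z}=2-z$, and define
\[
p_r=\max\Bigl(0,\ 1-\frac{\lambda N}{N-r+1}\Bigr)\quad(1\le r\le N),\qquad \bar p=\frac1N\sum_{r=1}^Np_r\enspace .
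\]

\paragraph{The slots.}
Let $\theta_1=\theta_2=1$, $n_0=0$ and $\tau_1=1$. For $\ell=1,\dots,N$ in turn, set $\theta_{j+2}=\tau_\ell$ for $n_{\ell-1}<j\le n_\ell$, where $n_\ell>n_{\ell-1}$ is chosen so large that
\begin{equation}\label{eq:growth}
W_\ell:=\sum_{j=1}^{n_\ell}\theta_{j+2}\ \ge\ N(1+W_1+\dots+W_{\ell-1})\enspace ,
\end{equation}
and then set $\tau_{\ell+1}=1/(Nn_\ell)$. Let $k=n_N+2$. The rates are non-increasing, and any $Nn_\ell$ of them sum to at most
\[
2+W_\ell+Nn_\ell\tau_{\ell+1}=W_\ell+3=:\widehat W_\ell\enspace .
\]

\paragraph{The instance.}
Let $M=1+\widehat W_N$, and let $T\ge\max(M,2k)$ be an integer. Bidder $a$ has budget $(NT+1)M$ and bidder $f$ has budget $NT+M$. For each $\ell\le N$ there are also $N$ \emph{groups} of $n_\ell$ \emph{low} bidders, and the $j$-th member of each group has budget $T\theta_{j+2}+1$. Ties are broken in the order $a$, $f$, low bidders, and by $j$ within a group.

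The keywords arrive in $N$ epochs. Epoch $\ell$ puts its own $N$ groups in a hidden, uniformly random order, and consists of $N$ rounds of $T$ identical keywords. In round $r$:
\begin{itemize}
\item the members of the groups in places $r,\dots,N$ bid $1$;
\item $a$ and $f$ both bid $1+p_r\widehat W_\ell$;
\item everybody else bids $0$.
\end{itemize}
Let $I_\ell$ be the random instance in which all bids after epoch $\ell$ are replaced by $0$. For $T$ large enough, all bids are $\eps$-small.

\paragraph{The offline run.}
On $I_\ell$, use empty slates outside epoch $\ell$. In round $r$ of epoch $\ell$, enter $a$, $f$ and the group in place $r$. On each keyword $a$ pays $1+p_r\widehat W_\ell$, bidder $f$ pays $1$, and the group pays at least $W_\ell-1$. This run is throttled and solvent, and its revenue is at least
\begin{equation}\label{eq:offline}
NTW_\ell(1+\bar p)\enspace .
\end{equation}

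\paragraph{The online run.}
Run the algorithm on $I_N$, and let $Y_\ell$ be the total charge to $f$ in epoch $\ell$. Admissibility gives $\sum_\ell Y_\ell\le NT+2M\le2NT$, so some $\ell$ has $\E[Y_\ell]\le2T$. Fix this $\ell$, and write $W=W_\ell$ and $\widehat W=\widehat W_\ell$. The algorithm behaves identically on $I_\ell$ and $I_N$ through epoch $\ell$. We bound its charges on $I_\ell$.

Consider a keyword in round $r$ of epoch $\ell$. Let $\alpha$, $y$ and $x$ be the charges to $a$, to $f$, and to all low bidders together. At most $Nn_\ell$ low bidders have a positive bid, so $x\le\widehat W$. We claim that
\begin{equation}\label{eq:either}
\alpha\le1+p_r(\widehat W-x+\widehat Wy)\enspace .
\end{equation}
This is clear if $\alpha\le1$. If $\alpha>1$, then $a$ and its successor both enter bids above $1$, so the slate begins with $a,f$. Then $y$ equals the third entered bid (or $0$ if there is none). No low bidder enters more than that, so $x\le\widehat Wy$. Since $\alpha\le1+p_r\widehat W$, the claim follows. Hence
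\begin{equation}\label{eq:keyword}
\alpha+y+x\ \le\ 1+p_r\widehat W+(\widehat W+1)y+\frac{\lambda N}{N-r+1}\,x\enspace .
\end{equation}

Let $X_r$ be the total charge to low bidders in round $r$. Given everything the algorithm has seen and done through round $r$, the group in place $N$ is uniform among the $N-r+1$ groups that bid in that round. By admissibility, the total charge to this group is at most $TW+2n_\ell\le T(W+1)$. Therefore
\[
\sum_{r=1}^N\frac{\E[X_r]}{N-r+1}\le T(W+1)\enspace .
\]
A keyword in an earlier epoch $\ell'$ yields at most $2(1+\widehat W_{\ell'})+\widehat W_{\ell'}\le14W_{\ell'}$. By~\eqref{eq:growth}, all earlier epochs together yield at most $14TW$. Summing~\eqref{eq:keyword} over epoch $\ell$ and using $W\ge N$, we find that the expected revenue is at most
\[
14TW+NT+NT\bar p(W+3)+2T(W+4)+\lambda NT(W+1)\ \le\ NTW\Bigl(\bar p+\lambda+\frac{25}N\Bigr)\enspace .
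\]
Some fixed choice of the hidden orders satisfies the same bound, and~\eqref{eq:offline} holds for every choice. As $N\to\infty$,
\[
\bar p\ \to\ \int_\lambda^1\Bigl(1-\frac\lambda u\Bigr)du=1-\lambda+\lambda\ln\lambda=z^2-z-1\enspace .
\]
So the ratio of the two bounds tends to $(z-1)^2/(z(z-1))=\gamma$, and it suffices to take $N$ large in terms of $\eta$.
\end{proof}

\section{An Optimal Online Algorithm}\label{sec:alg}

In this section all slates are throttled. Section~\ref{sec:repair} shows how to remove exhausted bidders from a slate, and Section~\ref{sec:balance} gives the algorithm and its analysis.

\subsection{Removing Exhausted Bidders}\label{sec:repair}

Fix a keyword with bids $b_i$, and give each bidder a weight $v_i\ge0$. Call $i$ \emph{active} if $v_i>0$. Call a slate \emph{clean} if all its members, except possibly the last, are active. A clean slate charges only active bidders. Define
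\[
\tilde v_i=\min\Bigl(v_i,\ \max_{j\prec i}v_j\Bigr),\qquad d_i=v_i-\tilde v_i\enspace ,
\]
where an empty maximum is $0$. Thus $d_i$ is the amount by which $i$ raises the running maximum of the weights, and
\begin{equation}\label{eq:telescope}
\sum_id_i=\max_iv_i\enspace .
\end{equation}

\begin{lemma}\label{lem:repair}
For every throttled slate $S$ there is a clean throttled slate $R$ with
\[
\sum_iv_i\,c_i(R)\ \ge\ \sum_i\tilde v_i\,c_i(S)\enspace .
\]
\end{lemma}

\begin{proof}
For $0\le\sigma<\max_iv_i$, let $H_\sigma=\{i:v_i>\sigma\}$, and let $f_\sigma$ be its highest-ranked member. Then $\tilde v_i>\sigma$ exactly when $i\in H_\sigma\setminus\{f_\sigma\}$. Integrating over $\sigma$, we see that it is enough to find one clean slate $R$ such that, for every $\sigma$,
\begin{equation}\label{eq:layer}
\sum_{i\in H_\sigma}c_i(R)\ \ge\sum_{i\in H_\sigma\setminus\{f_\sigma\}}c_i(S)\enspace .
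\end{equation}

Let $o_1\prec\dots\prec o_p$ be the inactive members of $S$ other than its last member. They cut the remaining bidders, whether in $S$ or not, into \emph{zones} $1,\dots,p+1$. Zone $l\le p$ is the stretch of the ranking directly above $o_l$, and zone $p+1$ is the final stretch. For each $l\le p$, delete $o_l$ from $S$. If zone $l$ contains an active bidder outside $S$, insert such a bidder $u_l$ of largest weight. Let $R$ be the result, in rank order. The last member of $S$ is still last, so $R$ is clean.

A member $x$ of $S\cap R$ in zone $l$ has $l-1$ deletions above it. It has at most $l-1$ insertions above it, apart from possibly $u_l$. So $x$ moves down by at most one position, and it does not move down unless $u_l\prec x$. This gives two facts.
\begin{enumerate}
\item[(a)] \emph{If $x\in S\cap R$ and $y$ precedes $x$ in $R$, then $c_y(R)\ge c_x(S)$.}

The position of $y$ in $R$ is no later than that of $x$ in $S$. The successor of $y$ in $R$ bids at least $b_x$, which is at least the bid that sets the price of $x$ in $S$.

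\item[(b)] \emph{If $x\in S\cap R$ is in zone $l$, and either $l=p+1$ or $x\prec u_l$, then $c_x(R)\ge c_x(S)$.}

Here $x$ does not move down. If its successor in $S$ was kept, its successor in $R$ bids at least as much. If that successor was deleted, it was $o_l$, and $u_l$ lies between $x$ and $o_l$. So again the successor of $x$ in $R$ bids at least as much. If $x$ has no successor, both charges are $0$.
\end{enumerate}

Fix $\sigma$, and let $l$ be the zone of $f_\sigma$. All members of $H_\sigma\cap S$ are active, so they belong to $R$. There are three cases.

If $f_\sigma\in S$, assign to every other $x\in H_\sigma\cap S$ the member of $H_\sigma\cap R$ that most closely precedes it. This assignment is injective, so (a) gives~\eqref{eq:layer}.

If $f_\sigma\notin S$ and $l=p+1$, then all of $H_\sigma$ lies in zone $p+1$, and (b) gives~\eqref{eq:layer}.

If $f_\sigma\notin S$ and $l\le p$, then $u_l$ exists and has weight at least that of $f_\sigma$, so $u_l\in H_\sigma$. Each $x\in H_\sigma\cap S$ above $u_l$ lies in zone $l$. Assign it to itself and use (b). To each $x\in H_\sigma\cap S$ below $u_l$, assign the closest preceding member of $H_\sigma\cap R$ and use (a). These predecessors are distinct and none is above $u_l$. So the whole assignment is injective, and~\eqref{eq:layer} follows.
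\end{proof}

\subsection{The RecordBalance Algorithm}\label{sec:balance}

Assume that the bids are $\eps$-small for a known $\eps\le1/16$. For $0\le x\le1$, define
\[
\phi(x)=\frac{1-e^{-z(1-x)}}z\enspace .
\]
Then $\phi(0)=(z-1)/z=\gamma$ and $\phi(1)=0$. Also
\begin{equation}\label{eq:phi}
\phi'(x)=z\phi(x)-1\in[-1,0),\qquad\text{and hence}\qquad0\le\phi(x)\le1-x\enspace .
\end{equation}

For a given keyword, let $L_i$ be the slate consisting of $i$ and the bidder ranked directly below it (or of $i$ alone, if $i$ is ranked last). Let $g_i=c_i(L_i)$. The slate $L_i$ charges nobody but $i$, and no slate charges $i$ more than $g_i$.

The algorithm splits the spending of bidder $i$ into two accounts, $s_i$ and $h_i$, and it keeps a target $y_i$ for the second. Only $s_i$ enters the formula for the weight. The algorithm also keeps a number $A_t$ for each past keyword. Its revenue so far is $\ALG=\sum_i(s_i+h_i)$. Define
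\[
P_i=B_i\bigl(\gamma-\phi(s_i/B_i)\bigr),\qquad Q_i=\frac{(h_i-y_i)^2}{2\sqrt\eps\,B_i},\qquad D=\sum_tA_t+\sum_i(P_i+y_i+Q_i)\enspace ,
\]
and the potential $\Psi=(1+\sqrt\eps)\ALG-D$.

\begin{center}
\fbox{
\begin{tabular}{l}
{\bf RecordBalance Algorithm:}\\
\hline
\emph{Initialization:}\\
Set $s_i=h_i=y_i=0$ for every bidder $i$.\\
\hline
\emph{When keyword $t$ arrives:}\\
Set $v_i=\phi(s_i/B_i)$ if $s_i+h_i<(1-2\eps)B_i$, and $v_i=0$ otherwise.\\
Find a clean slate $R$ maximizing $\sum_iv_ic_i(R)$, and let $A_t$ be this maximum.\\
For every $i$, compute $d_i$ and $g_i$, and add $d_ig_i$ to $y_i$.\\
Among the following moves, make one that leaves $\Psi$ largest:\\
\hspace{.2in}\emph{Balance move:} use $R$, and add $c_i(R)$ to $s_i$ for every $i$.\\
\hspace{.2in}\emph{Record move} for a bidder $i$ with $d_i>0$: use $L_i$, and add $g_i$ to $h_i$.\\
\hspace{.2in}\emph{Pass:} use the empty slate.
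\end{tabular}
}
\end{center}

Only active bidders are charged, and each charge is at most $\eps B_i$. So every bidder always has more than $\eps B_i$ left, and the run is solvent.

The slate $R$ can be found by dynamic programming (cf.~\cite{KT}). Let $F(i,j)$ be the best weighted charge of a clean continuation that starts with $i$ in position $j$. It is $0$ if $i$ is inactive, if $i$ is ranked last, or if $j>k$. Otherwise it is $\max_{i'\succ i}\bigl(v_i\theta_jb_{t,i'}+F(i',j+1)\bigr)$. Thus each keyword takes $O(kn^2)$ arithmetic operations, counting evaluations of $\phi$.

We first show that the revenue keeps up with $D$, and then that $D$ bounds the optimum.

\begin{lemma}\label{lem:potential}
The potential $\Psi$ does not decrease over any keyword. Hence $D\le(1+\sqrt\eps)\ALG$.
\end{lemma}

\begin{proof}
It suffices to give a distribution on moves under which the expected change of $\Psi$ is nonnegative. Make the balance move with probability $1/z$, make the record move for $i$ with probability $d_i$, and otherwise pass. This is a distribution because, by~\eqref{eq:telescope},
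\[
\frac1z+\sum_id_i\le\frac1z+\gamma=1\enspace .
\]
Write $\Delta$ for the change over the whole keyword, including the updates of $A_t$ and $y_i$.

By~\eqref{eq:phi}, the derivative of $s_i-P_i$ with respect to $s_i$ is $z\phi(s_i/B_i)$. Since $|\phi'|\le1$ and $z<2$, adding $c\le\eps B_i$ to the account $s_i$ of an active bidder raises $s_i-P_i$ by at least $zc(v_i-\eps/2)\ge zv_ic-\eps c$. The balance move has probability $1/z$, so
\[
\sum_i\E[\Delta s_i-\Delta P_i]\ \ge\ A_t-\eps\sum_i\E[\Delta s_i]\enspace .
\]
Next, $\E[\Delta h_i]=d_ig_i=\Delta y_i$. It follows that
\[
\E[\Delta Q_i]=\frac{\mathrm{Var}(\Delta h_i)}{2\sqrt\eps\,B_i}\le\frac{d_ig_i^2}{2\sqrt\eps\,B_i}\le\frac{\sqrt\eps}2\,\E[\Delta h_i]\enspace .
\]
Adding these estimates gives
\[
\E[\Delta\Psi]\ \ge\ (\sqrt\eps-\eps)\sum_i\E[\Delta s_i]+\frac{\sqrt\eps}2\sum_i\E[\Delta h_i]\ \ge\ 0\enspace .
\]
Finally, $\Psi=0$ at the start.
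\end{proof}

\begin{lemma}\label{lem:dual}
At the end of the run, $\gamma\,\OPT_{thr}\le D+2\sqrt\eps\,\ALG$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be an optimal run. Write $v_{t,i}$, $\tilde v_{t,i}$, $d_{t,i}$ and $g_{t,i}$ for the algorithm's values on keyword $t$, and set
\[
C_i=\sum_tc_i(S_t),\qquad\widetilde C_i=\sum_t\tilde v_{t,i}\,c_i(S_t)\enspace .
\]
Lemma~\ref{lem:repair} gives $\sum_i\widetilde C_i\le\sum_tA_t$. So it suffices to prove, for every bidder $i$, that
\begin{equation}\label{eq:bidder}
\gamma\min(B_i,C_i)\ \le\ \widetilde C_i+P_i+y_i+Q_i+2\sqrt\eps\,(s_i+h_i)\enspace .
\end{equation}
All terms on the right are nonnegative. Let $v=\phi(s_i/B_i)$, so that $0\le v\le\gamma$ and $P_i=(\gamma-v)B_i$.

Suppose first that $s_i+h_i<(1-2\eps)B_i$. Then $i$ was always active, and $v\le v_{t,i}=\tilde v_{t,i}+d_{t,i}$ for all $t$. Since $c_i(S_t)\le g_{t,i}$,
\[
\gamma\min(B_i,C_i)\le(\gamma-v)B_i+vC_i\le P_i+\widetilde C_i+\sum_td_{t,i}\,g_{t,i}=P_i+\widetilde C_i+y_i\enspace .
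\]

Suppose instead that $s_i+h_i\ge(1-2\eps)B_i$. By~\eqref{eq:phi},
\[
\gamma B_i=P_i+vB_i\le P_i+B_i-s_i\le P_i+h_i+2\eps B_i\enspace .
\]
The inequality of arithmetic and geometric means gives $h_i\le y_i+Q_i+\sqrt\eps B_i/2$. As $\eps\le1/16$, we have $2\eps\le\sqrt\eps/2$ and $B_i\le2(s_i+h_i)$. Hence~\eqref{eq:bidder} holds in this case too.
\end{proof}

\begin{theorem}\label{thm:upper}
Let the bids be $\eps$-small with $\eps\le1/16$. For any number of slots and any click-through rates, RecordBalance produces a solvent throttled run with
\[
\OPT_{thr}\ \le\ (1+3\sqrt\eps)\,\rho\cdot\ALG\enspace .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:dual} and~\ref{lem:potential}, $\gamma\,\OPT_{thr}\le(1+3\sqrt\eps)\ALG$.
\end{proof}

The revenue of a solvent throttled run is at most the strict optimum, which is at most $\OPT_{thr}$. Theorems~\ref{thm:lower} and~\ref{thm:upper} therefore give our main result.

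\begin{corollary}\label{cor:main}
In the strict model, as $\eps\to0$, the optimal competitive ratio over all numbers of slots and all click-through rates is $\rho$. This holds for deterministic and for randomized algorithms, and against either the strict or the non-strict optimum.
\end{corollary}

\section{Allocation with Pacing}\label{sec:pacing}

We now let both the algorithm and the optimum use paced slates. The quantities $\tilde v_i$ and $d_i$ are still defined from the ranking by true bids. The removal lemma remains true, although it needs a different construction.

\begin{lemma}\label{lem:pacing}
For every paced slate $S$ there is a clean paced slate $R$ with $\sum_iv_ic_i(R)\ge\sum_i\tilde v_ic_i(S)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:pacing}.
\end{proof}

\begin{theorem}\label{thm:pacing}
For $\eps$-small bids with $\eps\le1/16$, a deterministic online algorithm produces a solvent paced run with $\OPT_{pace}\le(1+3\sqrt\eps)\,\rho\cdot\ALG$. The constant $\rho$ is optimal among algorithms with admissible runs.
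\end{theorem}

\begin{proof}
Run RecordBalance with two changes. Choose $R$ among clean paced slates. Let $L_i$ consist of $i$ followed by the highest other bidder $j$, who enters the bid $\min(b_{t,i},b_{t,j})$. Again $L_i$ charges only $i$, and no paced slate charges $i$ more. The proofs of Lemmas~\ref{lem:potential} and~\ref{lem:dual} now apply word for word, with Lemma~\ref{lem:pacing} in place of Lemma~\ref{lem:repair}. Optimality follows from Theorem~\ref{thm:lower}.
\end{proof}

Here $R$ can be found by trying all sequences of at most $k+1$ bidders, each with the largest possible entered bids. This takes polynomial time for every fixed $k$.

With pacing we can also drop the small-bids assumption, at the cost of a larger constant.

\begin{corollary}\label{cor:large}
If we assume only that $b_{t,i}\le B_i$, a deterministic online algorithm earns at least $\OPT_{pace}/62$ with paced slates, and never enters a bid above the bidder's remaining budget.
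\end{corollary}

\begin{proof}
Divide all bids by $16$, which divides $\OPT_{pace}$ by at most $16$. Apply Theorem~\ref{thm:pacing} with $\eps=1/16$, and note that $16\cdot\frac74\cdot\rho<62$.
\end{proof}

The optimum of Azar et al.\ is at most $\OPT_{pace}$, so both guarantees hold against it. This does not conflict with their lower bounds, which concern algorithms that cannot lower a bid except by spending the bidder's budget.

\section{Conclusion}

We have shown that, for small bids, the cost of enforcing budgets under GSP is a change in the optimal competitive ratio from $e/(e-1)$ to $2.188\ldots$, whether the search engine throttles or paces.

Several questions are left. The lower bound approaches $\rho$ only with very many slots, while for one or two slots the optimal ratio is still $e/(e-1)$ (Appendix~\ref{app:models}). For a fixed $k\ge3$ we know only that it lies between these two values. It would also be useful to find the best ratio for large bids, and to understand reserve prices. With a reserve price the last participant may have to pay, which our notion of a clean slate does not allow.

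\appendix

\section{Related Models and Special Cases}\label{app:models}

In our notation, the three earlier models are as follows.
\begin{itemize}
\item The \emph{non-strict} model~\cite{GMNS} allows every throttled run, and forgives charges beyond a budget. Its optimum is $\OPT_{thr}$.

\item The \emph{strict} model~\cite{GMNS} allows a throttled run if every member of every slate has a positive remaining budget. A bidder's charges then exceed its budget by less than one bid, so the run is admissible.

\item In the \emph{truncated} model~\cite{ABKN}, each participant enters the smaller of its bid and its remaining budget. Such a run is paced. No charge exceeds the payer's entered bid, so no budget is exceeded. Hence the run is admissible, and its revenue is at most $\OPT_{pace}$.
\end{itemize}
In a solvent throttled run no bid is truncated and no charge is forgiven. It is thus legal, with the same revenue, in all three models.

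The gap from the first-price ratio requires at least three slots.

\begin{proposition}
For $k\le2$, Theorems~\ref{thm:upper} and~\ref{thm:pacing} give algorithms with $e/(e-1)$ in place of $\rho$.
\end{proposition}

\begin{proof}
Given a slate, keep its first three members, and then delete inactive members from the front while more than one member remains. If three members remain and the second is inactive, delete the third. The result is clean, and no active bidder's charge has decreased. So Lemmas~\ref{lem:repair} and~\ref{lem:pacing} hold with $\tilde v=v$, and we may take $d_i=0$.

Now repeat Section~\ref{sec:balance} with $z=1$ in the definition of $\phi$, and with $\phi(0)=1-1/e$ in place of $\gamma$. In Lemma~\ref{lem:potential} the balance move has probability $1$. Everything else is unchanged.
\end{proof}

The usual triangular instance~\cite{KVV,MSVV} shows that this ratio is optimal already for one slot. All its positive bids are equal, so first and second prices agree except in the last round.

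\section{Proof of Lemma~\ref{lem:pacing}}\label{app:pacing}

Let $S=(i_1,\dots,i_r)$ have entered bids $\beta_1\ge\dots\ge\beta_r$. We first normalize $S$, keeping this sequence of entered bids fixed.

Suppose that $i_j$ is inactive for some $j<r$, and that some active bidder $x\notin\{i_1,\dots,i_{j-1}\}$ has $b_x\ge\beta_j$. Put $x$ in position $j$. If $x$ held a later position $j'$, move $i_j$ there, and otherwise discard $i_j$. The result is a slate, since $b_{i_j}\ge\beta_j\ge\beta_{j'}$. Charges are non-increasing along a slate, so no active bidder's charge decreases. As $\tilde v$ vanishes on inactive bidders, $\sum_i\tilde v_ic_i(S)$ does not decrease either. Each step lexicographically increases the $0$-$1$ vector that marks the positions of active members, so the process ends. We may therefore assume:
\begin{quote}
$(*)$ If $i_j$ is inactive and $j<r$, then every active bidder with true bid at least $\beta_j$ precedes $i_j$ in $S$.
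\end{quote}

Obtain $R$ by deleting all inactive members except the last member of $S$, leaving the other entered bids unchanged. Then $R$ is clean, and nobody moves down. This gives two facts about a member $x$ of $R$.
\begin{enumerate}
\item[(a)] If $y$ precedes $x$ in $R$, then $c_y(R)\ge c_x(S)$.
\item[(b)] If $x$ is last in $S$, or its successor in $S$ was kept, then $c_x(R)\ge c_x(S)$.
\end{enumerate}

As in Lemma~\ref{lem:repair}, it suffices to prove~\eqref{eq:layer} for each $\sigma$. We may assume that $S$ contains a member of $H_\sigma$; let $x$ be the first one. If no deleted member follows $x$, then (b) applies to all of $H_\sigma\cap S$ and we are done.

Otherwise let $i_j$ be the first deleted member after $x$. We have $b_{f_\sigma}\ge b_x\ge\beta_j$, so by $(*)$ the bidder $f_\sigma$ precedes $i_j$ in $S$. By the choice of $x$, it does not precede $x$. Hence no member between $x$ and $f_\sigma$ was deleted. Assign each member of $H_\sigma\cap S$ that precedes $f_\sigma$ to itself, and use (b). Assign to each member that follows $f_\sigma$ the closest preceding member of $H_\sigma\cap S$, and use (a). This assignment is injective and covers $(H_\sigma\cap S)\setminus\{f_\sigma\}$, which proves~\eqref{eq:layer}. \qed

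\end{document}
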